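\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\F{\mathbb F}
\newcommand\A{\mathbb A}
\newcommand\E{\mathbb E}
\newcommand\OC{\mathcal O}
\newcommand\KC{\mathcal K}
\newcommand\DC{\mathcal D}
\newcommand\XF{\mathfrak X}
\newcommand\UF{\mathfrak U}
\newcommand\cris{\mathrm{cris}}
\newcommand\et{\textup{\'et}}
\newcommand\tr{\mathrm{tr}}
\DeclareMathOperator\Kos{Kos}
\DeclareMathOperator\Syn{Syn}
\DeclareMathOperator\Pol{Pol}
\DeclareMathOperator\Spf{Spf}
\DeclareMathOperator\ev{ev}
\DeclareMathOperator\edge{edge}
\DeclareMathOperator\can{can}
\DeclareMathOperator*\holim{holim}

\newtheorem{The}{Theorem}[section]
\newtheorem{Pro}[The]{Proposition}
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Cor}[The]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[The]{Remark}
\numberwithin{equation}{section}

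\title{Period morphisms and syntomic cohomology: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the comparison between the geometric syntomic sheaves and the $p$-adic nearby cycles of a semistable formal scheme, with a horizontal divisor allowed. In weight $r$ and in degrees at most $r$, the kernel and cokernel of the Fontaine--Messing map are killed by $p^{3r}$. Locally this map is division by $t^r$, which is invertible up to an explicit constant, followed by a map that is controlled by one norm estimate in characteristic $p$. The same local formula shows that the period isomorphisms of Tsuji and of \v Cesnavi\v cius--Koshikawa agree.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Fontaine--Messing map \cite{FM} goes from syntomic cohomology, which is built from differential forms, to $p$-adic \'etale cohomology. In low degrees it is an isomorphism up to bounded torsion, and this is the central step in the syntomic proof of the semistable conjecture \cite{Tsu,CN}. Gilles \cite{Gil} proved the geometric form of this comparison directly, using $(\varphi,\Gamma)$-modules. She then used her construction to identify Tsuji's period isomorphism with that of \v Cesnavi\v cius--Koshikawa \cite{CK}. This paper gives shorter proofs of both results.

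\subsection{Statement of the main theorems}

Let $\OC_K$ be a complete discrete valuation ring of mixed characteristic $(0,p)$, with perfect residue field $k_K$ and uniformizer $\varpi$. Put $F=W(k_K)[1/p]$ and $C=\widehat{\overline K}$. Let $\XF$ be a semistable formal scheme over $\OC_K$, with the log structure defined by its special fibre and a horizontal divisor $D$ (the local models are given in \S\ref{ss:local}). Put $\overline\XF=\XF_{\OC_C}$. Let $X$ be its generic fibre and $X_\tr=X\setminus D$. We write $\mathcal S_n(r)_{\overline\XF}$ for the syntomic complex modulo $p^n$, and $\overline i^*R\overline j_*$ for the nearby cycles functor from $X_\tr$ to the special fibre of $\overline\XF$.

For $s\ge0$ put $a(s)=\lfloor s/(p-1)\rfloor$ and $c_s=a(s)!\,p^{a(s)}$. Fix $r\ge0$ and set
\[
\Z_p(r)'=c_r^{-1}\Z_p(r),\qquad m=p^rc_r,\qquad N=v_p(m)\le r+\frac{pr}{(p-1)^2}\le 3r .
\]

\begin{The}\label{main}
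For $0\le k\le r$ and $n\ge 1$, the Fontaine--Messing map
\[
\alpha_{r,n}:\mathcal H^k(\mathcal S_n(r)_{\overline\XF})\longrightarrow \overline i^*R^k\overline j_*\Z/p^n(r)'_{X_\tr}
\]
is a $p^N$-isomorphism, that is, its kernel and cokernel are killed by $p^N$.
\end{The}

This is \cite[Th.~1.1]{Gil}, with an explicit constant. It follows from the next statement, which is \cite[Th.~1.3]{Gil}.

\begin{The}\label{local}
Let $\Spf R$ be a local model as in \S\ref{ss:local}, with generic fibre $U$. For $k\le r$, the Fontaine--Messing maps
\[
H^k\Syn(R,r)_n\to H^k_\et(U_\tr,\Z/p^n(r)'),\qquad H^k\Syn(R,r)\to H^k_\et(U_\tr,\Z_p(r)')
\]
are $p^N$-isomorphisms. If $\Spf R$ is connected, the targets are the continuous cohomology groups of the fundamental group $G_R$ of $U_\tr$.
\end{The}

Several proofs of such comparisons are known. Tsuji \cite{Tsu} treats schemes, by computing both sides with symbols. Colmez--Nizio\l{} \cite{CN} and Gilles build an auxiliary map through the rings $\A^{[u]}$, $\A^{[u,v]}$, $\A^{(0,v]+}$ and a Lie algebra complex, and then compare it with the Fontaine--Messing map. The local exponents obtained in \cite{Gil} are $42r$ and $70r$. Antieau--Mathew--Morrow--Nikolaus \cite{AMMN} treat the smooth case by combining the Beilinson fibre square with \cite[\S10]{BMS2}; a logarithmic fibre square is constructed in \cite{BLMP}. Bosco \cite{Bos} proves rational comparisons using the d\'ecalage functor.

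We also recover the equality of period isomorphisms in \cite[Th.~1.4]{Gil}.

\begin{The}\label{equal}
Suppose that $\XF$ is proper and $D=\emptyset$. Then the Fontaine--Messing and \v Cesnavi\v cius--Koshikawa isomorphisms
\[
\widetilde\alpha^{\rm FM},\ \widetilde\alpha^{\rm CK}:H^k_\et(X,\Q_p)\otimes_{\Q_p}B_{\rm st}\longrightarrow H^k_{\rm HK}(\XF)\otimes_FB_{\rm st}
\]
coincide.
\end{The}

\subsection{Proof of Theorem \ref{local}}

Let $M$ be the lift of $R$ to $A_{\inf}$ given by the coordinates. Put $\mu=[\varepsilon]-1$ and $\mu_1=\varphi^{-1}(\mu)$. We use a single intermediate complex $\Pol(R,r)$, made of polar parts along $\mu=0$. It is a Koszul complex whose $i$-th column is a sum of copies of
\[
[\,\mu_1^{i-r}M/\mu M\xrightarrow{1-\varphi}\mu^{i-r}M/\mu M\,]
\]
for $i\le r$, and is zero for $i>r$. The proof has three steps.
\begin{enumerate}
\item Division by $t^r$ gives a map $\Syn(R,r)\to\Pol(R,r)$, and multiplication by $t^r$ inverts it up to the factor $m$ (Proposition \ref{crisinf}).
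\item The natural map $\Pol(R,r)_n\to R\Gamma_\et(U_\tr,\Z/p^n)$ is an isomorphism in degrees $\le r$ (Proposition \ref{psi}). No constant appears, so this can be checked modulo $p$. There it follows from the inequality $\|\psi x\|\le\|x\|^{1/p}$.
\item The composite of these two maps is the Fontaine--Messing map, because the Poincar\'e lemma has an explicit retraction (Lemma \ref{retraction}).
\end{enumerate}
The Fontaine--Messing map is defined globally from the start, so Theorem \ref{main} follows by sheafification.

\begin{Rem}
We take as known Fontaine's description of the ring $A_\cris$ (\S\ref{ss:division}), the foundations of the pro-Kummer \'etale site, including almost purity (\S\ref{ss:tower}), and the formalism of log crystalline cohomology. Theorems \ref{main} and \ref{local} use no earlier comparison theorem. They need no symbols, overconvergent rings, d\'ecalage, prisms or topological cyclic homology.

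Several ideas come from earlier work. Reduction modulo the ideal $I^{[r+1]}$, on which step (1) rests, is Fontaine's method for proving the fundamental exact sequence (\cite[\S5.3]{Fon}, \cite[A3]{Tsu}). The statement in step (2) is a logarithmic version, in coordinates, of the description of nearby cycles by Bhatt--Morrow--Scholze \cite[\S10]{BMS2}, which was extended in \cite{CDN}. We prove it with the operator $\psi$, in the spirit of \cite{CN,Gil}. The operators $\beta_j$ below come from \cite[\S12]{BMS1}, and are close to the Lazard map of \cite{CN}. The plan of an isogeny followed by an exact comparison is also that of \cite{AMMN}. The contribution of this paper is to realize the isogeny by an explicit formula on the terms of the de Rham complex, and to show that the resulting composite is exactly the Fontaine--Messing map.
\end{Rem}

\subsection{Proof of Theorem \ref{equal}}

Both isomorphisms are determined by a map from crystalline cohomology to the cohomology of the period sheaf $\A_\cris$. Step (3) computes the map of Fontaine--Messing in any system of coordinates. The answer is the formula that \v Cesnavi\v cius--Koshikawa take as their definition.

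\medskip
\noindent\textbf{Notation and conventions.}
Fix compatible roots of all orders of $1$ and of $\varpi$. They define elements $\varepsilon^q$ ($q\in\Q$) and $(\varpi^\flat)^q$ ($q\in\Q_{\ge0}$) of $\OC_C^\flat$. Put
\[
A=W(\OC_C^\flat),\quad \mu=[\varepsilon]-1,\quad \mu_1=\varphi^{-1}(\mu),\quad \xi=\mu/\mu_1,\quad t=\log[\varepsilon],\quad t^{\{s\}}=t^s/c_s .
\]
The divided power filtration of $A_\cris$ is written $F^s$, with $F^s=A_\cris$ for $s\le0$. We identify $\Z_p(r)'$ with $\Z_pt^{\{r\}}$. A subscript $n$ denotes reduction modulo $p^n$, and $[Q\to Q']$ denotes a mapping fibre.

Given commuting endomorphisms $f_1,\dots,f_e$ of $Q$, we write $\Kos(f;Q)$ for $Q\otimes\Lambda^\bullet$ with differential $\sum f_j\,\omega_j\wedge$. Here $\Lambda^\bullet$ is the exterior algebra over $\Z$ on $\omega_1,\dots,\omega_e$. If $\Gamma=\widehat\Z^e$ or $\Z_p^e$, with basis $(\gamma_j)$, we put $\Kos(\Gamma,Q)=\Kos(\gamma-1;Q)$. When $Q$ is a two-term complex, we call $Q\otimes\Lambda^i$ the $i$-th \emph{column}.

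\section{Syntomic cohomology and local models}

\subsection{Definition of syntomic cohomology}

Let $u$ be the projection from the absolute log crystalline site of $\overline\XF_n$ to the \'etale site, and let $\mathcal J$ be the canonical divided power ideal. Then
\[
\mathcal S_n(r)_{\overline\XF}=[\,Ru_*\mathcal J^{[r]}\xrightarrow{p^r-\varphi}Ru_*\OC\,].
\]
By \cite[(1.18.1)]{Bei}, the crystalline site relative to $A_{\cris,n}$, with its usual log structure, gives the same complex.

\subsection{Local models}\label{ss:local}

\'Etale locally, $\overline\XF$ is $\UF=\Spf R$, where $R$ is the $p$-adic completion of an \'etale algebra over
\[
R_\square=\OC_C\Big\{X_1,\dots,X_d,\frac1{X_1\cdots X_{d_1}},\frac{\varpi}{X_{d_1+1}\cdots X_{d_2}}\Big\},\qquad 0\le d_1\le d_2\le d,
\]
and $D=\{X_{d_2+1}\cdots X_d=0\}$. The ring $R_\square$ has a topological basis formed by the monomials
\begin{equation}\label{monomials}
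\varpi^{h(\mathbf k)}X^{\mathbf k},\qquad h(\mathbf k)=\max(0,-k_{d_1+1},\dots,-k_{d_2}),
\end{equation}
where $\mathbf k\in\Z^d$ and $k_j\ge0$ for $j>d_2$.

Replacing $(\OC_C,\varpi)$ by $(A,[\varpi^\flat])$ gives a $(p,\xi)$-adically complete ring $M_\square$. Let $M$ be the complete \'etale $M_\square$-algebra that lifts $R$. On $M_\square$ we have the Frobenius $\varphi$ with $\varphi(X_j)=X_j^p$, the derivations $\partial_j=X_j\partial/\partial X_j$, and the $A$-linear automorphisms $\gamma_j:X^{\mathbf k}\mapsto[\varepsilon]^{k_j}X^{\mathbf k}$. They extend to $M$ by \'etaleness. Since $\gamma_j\equiv1\bmod\mu$ on $M_\square$, uniqueness of \'etale lifts gives
\begin{equation}\label{gammamu}
(\gamma_j-1)M\subset\mu M .
\end{equation}

\begin{Lem}\label{free}
The $A$-module $M$ is the $(p,\xi)$-adic completion of a free module.
\end{Lem}

\begin{proof}
The ring $M/(p,[\varpi^\flat])=R/\varpi$ is \'etale over $R_\square/\varpi$. The latter comes by extension of scalars from the residue field of $C$. The maximal ideal of $\OC_C/\varpi$ is a nil ideal, so $R/\varpi$ also comes from the residue field, and is therefore free over $\OC_C/\varpi$. Since $M$ is flat over $A$ modulo every power of $(p,[\varpi^\flat])$, any lift of a basis is a topological basis.
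\end{proof}

We record three consequences.
\begin{itemize}
\item The ring $B=M/p$ is the unit ball of a norm $\|\cdot\|$ on $B[1/\mu]$ with values in $|C^\flat|$.
\item The module $M$ has no $p$-torsion, and $B$ is flat over the valuation ring $\OC_C^\flat$. Hence $M_n$ is flat over $A_n$. So the functor $Q\mapsto Q\widehat\otimes M:=\varprojlim_nQ\otimes_AM_n$ preserves $p$-torsion-free modules, and short exact sequences of such modules.
\item The ring $M_\cris=A_\cris\widehat\otimes M$ is the $p$-adic completion of a free $A_\cris$-module. In particular it has no $t$-torsion.
\end{itemize}
If $\mathfrak a\subset A_\cris$ is an ideal with $p$-torsion-free quotient, we write $\mathfrak aM_\cris$ for the submodule $\mathfrak a\widehat\otimes M$.

As $\Spf M_\cris$ is a log smooth lift of $\UF$, the complex $R\Gamma(\UF,\mathcal S_n(r))$ is the reduction modulo $p^n$ of
\[
\Syn(R,r)=[\,F^r\Kos(\partial;M_\cris)\xrightarrow{p^r-\varphi}\Kos(\partial;M_\cris)\,].
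\]
Here $\omega_j=d\log X_j$, so that $\varphi(\omega_j)=p\omega_j$. The first complex has $F^{r-i}M_\cris\otimes\Lambda^i$ in degree $i$.

\subsection{The perfectoid tower}\label{ss:tower}

Give $X$ the log structure defined by $D$. Sheaves on $X$, and their cohomology, are taken on the pro-Kummer \'etale site. Let $\nu$ be the projection from this site to $\overline\XF_\et$, and let $\OC^{\flat+}\subset\OC^\flat$ be the completed tilted structure sheaves. We use the following facts from \cite[Th.~4.6.1, \S\S5.1--5.4, \S6.1]{DLLZ}. For $D=\emptyset$ they are in \cite{Sch}.

\begin{enumerate}
\item[(E1)] For $U$ \'etale over $X$, we have $R\Gamma(U,\Z/p^n)=R\Gamma_\et(U_\tr,\Z/p^n)$. Thus $R\nu_*\Z/p^n=\overline i^*R\overline j_*\Z/p^n$.
\item[(E2)] Log affinoid perfectoid objects form a basis of the site. On such an object, the sections of $(\OC^\flat,\OC^{\flat+})$ form the tilt of the associated perfectoid pair, $\OC^\flat$ has no higher cohomology, and finite \'etale covers of the tilt come from covers in the site.
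\item[(E3)] Let $U$ be the generic fibre of a local model. Define $R_{\square,\infty}$ by allowing $\mathbf k\in\Q^d$ in \eqref{monomials}. Extracting all roots of the $X_j$ gives a log affinoid perfectoid cover $V\to U$, with ring $R_\infty=R\widehat\otimes_{R_\square}R_{\square,\infty}$. It is Galois, with group $\Gamma=\widehat\Z^d$.
\end{enumerate}
The Koszul complex computes the continuous cohomology of $\Gamma$. So, for each of the period sheaves $\mathcal F$ used below, the Cartan--Leray map is a natural morphism
\[
\edge:\Kos(\Gamma,\mathcal F(V))\longrightarrow R\Gamma(U,\mathcal F).
\]
By (E2), it is a quasi-isomorphism for $\mathcal F=\OC^\flat$.

The ring $W(R_{\square,\infty}^\flat)$ has the same monomial description as $M_\square$, with rational exponents. Uniqueness of \'etale lifts gives $W(R_\infty^\flat)=M\widehat\otimes_{M_\square}W(R^\flat_{\square,\infty})$, compatibly with $\varphi$ and the $\gamma_j$. We reduce modulo $p$ and group the monomials by the class $\chi$ of $\mathbf k$ modulo $\Z^d$. This gives a $\Gamma$-stable decomposition
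\begin{equation}\label{decomp}
R_\infty^\flat=\widehat{\bigoplus}_{\chi\in(\Q/\Z)^d}B_\chi,\qquad B_0=B,\qquad\varphi(B_\chi)\subset B_{p\chi}.
\end{equation}
By \eqref{gammamu}, for any representative $\mathbf k$ of $\chi$,
\begin{equation}\label{gammachi}
(\gamma_j-\varepsilon^{k_j})B_\chi\subset\mu B_\chi .
\end{equation}

\section{Period rings}

\subsection{Division by $t^r$}\label{ss:division}

Put $I^{[s]}=\{x\in A_\cris:\varphi^l(x)\in F^s\text{ for all }l\ge0\}$, so that $I^{[s]}=A_\cris$ for $s\le0$. We use the following facts, for $s\ge0$ (\cite[\S\S5.1--5.3]{Fon}; see also \cite[A2, A3]{Tsu}).
\begin{enumerate}
\item[(F1)] The element $t/\mu$ is a unit of $A_\cris$. The ring $A_\cris/F^s$ has no $p$-torsion, and $A\cap F^s=\xi^sA$.
\item[(F2)] The ideal $I^{[s]}$ consists of the sums $\sum_{l\ge s}x_lt^{\{l\}}$ with $x_l\in A$ tending $p$-adically to $0$. Moreover $A\cap I^{[s]}=\mu^sA$.
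\end{enumerate}
It follows that $A_\cris/I^{[s]}$ has no $p$-torsion, that $I^{[s]}I^{[s']}\subset I^{[s+s']}$, and that
\begin{equation}\label{phiI}
\varphi(I^{[s]})\subset p^sI^{[s]} .
\end{equation}

\begin{Lem}\label{division}
Let $0\le s\le r$. For every $x\in A_\cris$ there is a unique $\delta_s(x)\in\mu^{-s}A/\mu A$ such that
\[
t^s\delta_s(x)\equiv c_rx \pmod{I^{[s+1]}}.
\]
If $x\in F^s$, then $\delta_s(x)\in\mu_1^{-s}A/\mu A$.
\end{Lem}

\begin{proof}
By (F2), $I^{[l]}=At^{\{l\}}+I^{[l+1]}$ and $(t/\mu)^l\in A+I^{[1]}$. By (F1), $\mu^l/c_l\in I^{[l]}$. Hence $I^{[l]}=A\mu^l/c_l+I^{[l+1]}$. Since $c_l$ divides $c_r$ for $l\le r$, we obtain
\[
c_rA_\cris\subset A+I^{[s+1]}.
\]
Choose $z\in A$ congruent to $c_r(\mu/t)^sx$ modulo $I^{[s+1]}$, and put $\delta_s(x)=\mu^{-s}z$. The element $z$ is unique modulo $A\cap I^{[s+1]}=\mu^{s+1}A$. If $x\in F^s$, then $z\in A\cap F^s=\xi^sA$, and $\mu^{-s}\xi^s=\mu_1^{-s}$.
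\end{proof}

Write $\delta=\delta_r$. By uniqueness, the maps $\delta_s$ are $A$-linear, $\delta$ kills $I^{[r+1]}$, and
\begin{equation}\label{deltaid}
\delta(t^{\{r\}})=1,\qquad\delta(t^ry)=c_ry,\qquad\delta(t^{r-s}x)=\delta_s(x),\qquad\delta\varphi=p^r\varphi\delta\ \text{ on }F^r,
\end{equation}
for $y\in\mu^{-r}A$ and $x\in A_\cris$.

Let $Q$ be an $A_n$-module, or a sheaf of such, with a semilinear endomorphism $\varphi$. Put
\begin{align*}
S(Q)&=[\,F^r\otimes_AQ\xrightarrow{p^r-\varphi}A_\cris\otimes_AQ\,],\\
P(Q)&=[\,(\mu_1^{-r}A/\mu A)\otimes_AQ\xrightarrow{1-\varphi}(\mu^{-r}A/\mu A)\otimes_AQ\,].
\end{align*}
The last identity in \eqref{deltaid} says that
\[
\kappa=(p^r\delta,\delta):S(Q)\longrightarrow P(Q)
\]
is a map of complexes. It is functorial in $Q$. Taking the limit over the $M_n$ defines $\kappa:S(M)\to P(M)$.

\subsection{Artin--Schreier sequences}

Put $\A_n=W_n(\OC^{\flat+})$, which is flat over $A_n$. Put $\A_{\cris,n}=A_\cris\otimes_A\A_n$, filtered by the $F^s\otimes_A\A_n$.

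\begin{Lem}\label{AS}
The three complexes
\[
P(\A_1)\longleftarrow[\,\mu_1^{-r}\OC^{\flat+}\xrightarrow{1-\varphi}\mu^{-r}\OC^{\flat+}\,]\longrightarrow[\,\OC^\flat\xrightarrow{1-\varphi}\OC^\flat\,]
\]
are resolutions of $\F_p$. For every $n$, the complex $P(\A_n)$ is a resolution of $\Z/p^n$.
\end{Lem}

\begin{proof}
For the third complex this is Artin--Schreier theory, by (E2). Suppose that $x-x^p=\mu^{-r}z$ with $z\in\OC^{\flat+}$. Then $y=\mu_1^rx$ satisfies $y^p-\xi^ry+z=0$, so $y\in\OC^{\flat+}$. This treats the second complex. The left arrow is surjective. Its kernel is acyclic, because $1-\varphi$ has the inverse $\sum_l\varphi^l$ on $\mu\OC^{\flat+}$. The last assertion follows by induction on $n$, as the terms of $P(\A_n)$ are flat over $\Z/p^n$.
\end{proof}

\section{Passage from $M_\cris$ to $M$}

Let $\Pol(R,r)\subset\Kos(\Gamma,P(M))$ have $i$-th column
\[
[\,\mu_1^{i-r}M/\mu M\xrightarrow{1-\varphi}\mu^{i-r}M/\mu M\,]\otimes\Lambda^i
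\]
for $i\le r$, and $0$ for $i>r$. It is a subcomplex by \eqref{gammamu}, and its terms have no $p$-torsion. To compare it with $\Syn(R,r)$, we first express the latter in terms of $\Gamma$.

For $l\ge1$ we have $v_p(l!)\le a(l-1)$, so $t^{l-1}/l!\in a(l-1)!\,\Z_p\,t^{\{l-1\}}$. These elements of $A_\cris$ tend to $0$. For $l\ge2$ they lie in $F^1$, and so are nilpotent modulo $p$. On $M_\cris$ we can therefore define
\begin{equation}\label{beta}
T_j=\sum_{l\ge0}\frac{t^l}{l!}\partial_j^l,\qquad\beta_j=\sum_{l\ge1}\frac{t^l}{l!}\partial_j^{l-1},
\end{equation}
and $\beta_j$ is $t$ times an $A_\cris$-linear automorphism. Using $\partial_j\varphi=p\varphi\partial_j$ and $\varphi(t)=pt$, we find
\begin{equation}\label{betaid}
\beta_j\partial_j=T_j-1,\qquad\varphi T_j=T_j\varphi,\qquad\varphi\beta_j=p\beta_j\varphi .
\end{equation}
The ring endomorphisms $T_j$ and $\gamma_j$ agree on $A_\cris$ and on $M_\square$. Both are the identity modulo $t$, which is nilpotent modulo $p^n$. By \'etaleness, $T_j=\gamma_j$.

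For $I\subset\{1,\dots,d\}$ put $\beta_I=\prod_{j\in I}\beta_j$, and set $\beta(x\omega_I)=\beta_I(x)\omega_I$. By \eqref{betaid}, this defines a map of complexes
\[
\beta:\Syn(R,r)\longrightarrow\Kos(\Gamma,S(M)).
\]
It is an isomorphism onto the subcomplex $\Sigma$ whose $i$-th column is
\[
[\,t^iF^{r-i}M_\cris\xrightarrow{p^r-\varphi}t^iM_\cris\,]\otimes\Lambda^i .
\]
By Lemma \ref{division} and \eqref{deltaid}, $\kappa$ maps $\Sigma$ into $\Pol(R,r)$.

\begin{Pro}\label{crisinf}
The map $\kappa\beta:\Syn(R,r)\to\Pol(R,r)$ has an inverse up to $m$: in the derived category there is a map in the other direction such that both composites are multiplication by $m$. The same holds modulo $p^n$.
\end{Pro}

\begin{proof}
Put $J^i=t^iI^{[r+1-i]}M_\cris\otimes\Lambda^i$. These modules form a complex $J$, because $\gamma_j-1=\beta_j\partial_j$ is $t$ times an $A_\cris$-linear map. They are $p$-adically complete and have no $p$-torsion. By \eqref{phiI}, $\varphi(J)\subset p^{r+1}J$. Hence
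\[
p^r-\varphi=p^r(1-p^{-r}\varphi):J\longrightarrow p^rJ
\]
is bijective. So $\Sigma$ is quasi-isomorphic to its quotient $\Sigma'=\Sigma/[J\to p^rJ]$. The map $\kappa$ factors through $\Sigma'$, because $\delta$ kills $I^{[r+1]}$.

Now define
\[
\lambda=(t^r,\,p^rt^r):\Pol(R,r)\longrightarrow\Sigma' .
\]
This is well defined: for $i\le r$ and $s=r-i$, fact (F1) gives
\[
t^r\mu_1^{-s}\in t^iF^s,\qquad t^r\mu^{-s}\in t^iA_\cris,\qquad t^r\mu\in t^iI^{[s+1]} .
\]
It commutes with the differentials within each column, since $(p^r-\varphi)(t^ry)=p^rt^r(1-\varphi)y$. It commutes with the Koszul differentials because $\Gamma$ fixes $t$. Between columns $r$ and $r+1$ this also uses $(\gamma_j-1)(t^rM)\subset t^{r+1}M_\cris$.

By \eqref{deltaid}, $\kappa\lambda=m$. Conversely, on either term of a column $i\le r$, Lemma \ref{division} gives
\[
\lambda\kappa(t^ix)=p^rt^i\cdot t^s\delta_s(x)\equiv m\,t^ix\pmod{p^rJ^i}.
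\]
The columns $i>r$ of $\Sigma'$ are killed by $p^r$, so $\lambda\kappa=0=m$ on them. Thus $\lambda\kappa=m$ on $\Sigma'$.

For the last assertion, apply $\otimes^L\Z/p^n$. The terms of $\Syn(R,r)$ and $\Pol(R,r)$ have no $p$-torsion, so this gives their usual reductions.
\end{proof}

\section{Use of the operator $\psi$}

The map $M_n\to\A_n(V)$ and Lemma \ref{AS} give
\[
\iota_n:\Pol(R,r)_n\longrightarrow\Kos(\Gamma,P(\A_n)(V))\xrightarrow{\edge}R\Gamma(U,P(\A_n))\simeq R\Gamma(U,\Z/p^n).
\]

\begin{Pro}\label{psi}
The cone of $\iota_n$ has no cohomology in degrees $\le r$.
\end{Pro}

\begin{proof}
By d\'evissage we may assume that $n=1$.

(i) \emph{Reduction to a quotient of Koszul complexes.} Put $\KC=\Kos(\Gamma,R_\infty^\flat[1/\mu])$. Define subcomplexes $L$ and $L_\chi$, for $p\chi=0$, by
\[
L^i=\mu^{i-r}B\otimes\Lambda^i,\qquad L_\chi^i=\mu_1^{i-r}B_\chi\otimes\Lambda^i .
\]
They are stable under the differential by \eqref{gammachi}. The complex $L_+=L\cap L_0$ agrees with $L_0$ in degrees $\le r$ and with $L$ in degrees $\ge r$. The map $1-\varphi$ sends it into $L$.

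The natural surjection $[L_+\xrightarrow{1-\varphi}L]\to\Pol(R,r)_1$ is a quasi-isomorphism. Indeed, the columns of its kernel are sums of complexes $[\mu^aB\xrightarrow{1-\varphi}\mu^aB]$ with $a\ge1$, and these are acyclic. Edge maps send the diagram
\[
\Pol(R,r)_1\longleftarrow[L_+\to L]\longrightarrow[\KC\to\KC]
\]
to the diagram obtained by applying $R\Gamma(U,-)$ to the three complexes of Lemma \ref{AS}. The rightmost edge map is a quasi-isomorphism. So the cone of $\iota_1$ is
\[
[\,\KC/L_+\xrightarrow{1-\varphi}\KC/L\,].
\]

(ii) \emph{Passage from $\varphi$ to $\psi$.} Write $\KC=\KC_0\oplus\KC'$, where $\KC_0$ is the part $\chi=0$ in \eqref{decomp}. Let $\pi:\KC\to\KC_0$ be the projection.

Suppose that $\chi_j\ne0$. Then $\varepsilon^{k_j}-1$ divides $\mu_1$: its valuation is $v(\mu)/p^l$ if $\chi_j$ has order $p^l$, and it is a unit if the order of $\chi_j$ is not a power of $p$. By \eqref{gammachi}, on $B_\chi$ we then have
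\begin{equation}\label{unit}
\gamma_j-1=(\varepsilon^{k_j}-1)\,w,\qquad w\equiv1\bmod\xi,
\end{equation}
and $w$ is an automorphism by completeness. This has two consequences.
\begin{itemize}
\item The complex $\KC'$ is acyclic. To see this, group the $\chi\neq0$ according to the first index $j$ with $\chi_j\ne0$. On the completed sum of the $B_\chi$ in the $j$-th group, $\gamma_j-1$ is injective with cokernel killed by $\mu_1$. It is therefore bijective after inverting $\mu$.
\item The complex $L_\chi$ is acyclic if $\chi$ has order $p$. Indeed, it is isomorphic to $\Kos((\gamma-1)/\mu_1;B_\chi)$, and one of these operators is invertible by \eqref{unit}.
\end{itemize}
Since $\varphi$ is bijective on $R_\infty^\flat$, \eqref{decomp} gives $\varphi^{-1}(B)=\bigoplus_{p\chi=0}B_\chi$. Hence $\varphi^{-1}(L)=\bigoplus_{p\chi=0}L_\chi$. Put $\psi=\pi\circ\varphi^{-1}$. The two consequences show that
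\[
\KC_0/L_+\longrightarrow\KC/L_+\qquad\text{and}\qquad\psi:\KC/L\longrightarrow\KC_0/L_0
\]
are quasi-isomorphisms. As $\psi\varphi=1$ on $\KC_0$, the cone of $\iota_1$ is
\begin{equation}\label{cone}
[\,\KC_0/L_+\xrightarrow{\psi-1}\KC_0/L_0\,].
\end{equation}

(iii) \emph{The estimate.} We have $\psi(B)\subset B$, and $\psi(zx)=z^{1/p}\psi(x)$ for $z\in C^\flat$. Therefore
\[
\|\psi x\|\le\|x\|^{1/p}\qquad\text{for }x\in B[1/\mu].
\]
In degree $i\le r$, the map in \eqref{cone} is a sum of copies of the endomorphism $\psi-1$ of
\[
B[1/\mu]\big/\{x:\|x\|\le\varrho\},\qquad\varrho=|\mu_1|^{i-r}\ge1 .
\]
If $\|x\|>\varrho$, then $\|\psi x\|<\|x\|$, so $\|\psi x-x\|=\|x\|>\varrho$. Thus $\psi-1$ is injective. If $i<r$, then $\varrho>1$. Every element of the quotient is then killed by a power of $\psi$, so $\psi-1$ is bijective.

The kernel of the map in \eqref{cone} therefore lies in degrees $\ge r+1$, and its cokernel lies in degrees $\ge r$. So its fibre has no cohomology in degrees $\le r$.
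\end{proof}

\section{Local comparison with the Fontaine--Messing map}

\subsection{The Fontaine--Messing map}\label{ss:FM}

We recall the construction of \cite[\S3.1]{Tsu} and \cite[\S\S4.7, 5.1]{CN} in terms of sheaves. The version with Galois cochains is obtained by evaluating these sheaves on universal covers.

Let $\mathcal M^+$ be the part of the log structure of $X$ that maps to $\OC^+$. Locally, its sections $x$ have compatible systems $x^\flat$ of $p$-power roots. The map $x^\flat\mapsto[x^\flat]$ makes $\A_{\cris,n}\to\OC^+/p^n$ a log PD thickening.

Let $\UF$ be affine and \'etale over $\overline\XF$, with generic fibre $U$. Let $\UF\hookrightarrow Z$ be a closed immersion into a log smooth formal $A_\cris$-scheme with a Frobenius lift. Let $\DC_n$ be the ring of its log PD envelope modulo $p^n$. Let $\E_n$ be the log PD envelope of $\A_{\cris,n}\otimes_{A_\cris}\OC_Z\to\OC^+/p^n$, a sheaf on $U$.

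By \emph{coordinates} on $Z$ we mean sections $x_1,\dots,x_e$ of its log structure such that the $d\log x_j$ form a basis of $\Omega^1_{Z/A_\cris}$. Wherever roots $x_j^\flat$ have been chosen, the usual description of log PD envelopes \cite[Prop.~6.5]{Kat} presents $\E_n$ as a filtered PD polynomial algebra:
\begin{equation}\label{PDpoly}
\E_n=\A_{\cris,n}\langle v_1-1,\dots,v_e-1\rangle,\qquad v_j=x_j/[x_j^\flat].
\end{equation}
The connection is given by $\partial_j=v_j\partial/\partial v_j$. The filtered Poincar\'e lemma for such algebras shows that the second arrow in
\begin{equation}\label{rho}
\rho:F^r(\DC_n\otimes\Omega_Z^\bullet)\longrightarrow R\Gamma(U,F^r(\E_n\otimes\Omega_Z^\bullet))\xleftarrow{\ \sim\ }R\Gamma(U,F^r\A_{\cris,n})
\end{equation}
is a quasi-isomorphism. The same holds without $F^r$. These zigzags commute with Frobenius and are functorial in the embedding. By cohomological descent they define
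\[
\rho:Ru_*\OC\to R\nu_*\A_{\cris,n}\qquad\text{and}\qquad\rho:\mathcal S_n(r)_{\overline\XF}\to R\nu_*S(\A_n).
\]
Using Lemma \ref{AS}, we put
\begin{equation}\label{alpha}
\alpha_{r,n}:\mathcal S_n(r)_{\overline\XF}\xrightarrow{\ \kappa\rho\ }R\nu_*P(\A_n)\simeq R\nu_*\Z/p^n\xrightarrow[\sim]{\ t^{\{r\}}\ }R\nu_*\Z/p^n(r)' .
\end{equation}

This is the Fontaine--Messing map. To check it, let $F_p^r\A_\cris$ consist of the $x\in F^r\A_\cris$ with $\varphi(x)\in p^r\A_\cris$. The classical definition composes $\rho$ with
\begin{equation}\label{classical}
S(\A_n)\xrightarrow{(p^r,1)}[\,F_p^r\A_\cris\xrightarrow{1-p^{-r}\varphi}\A_\cris\,]_n\xleftarrow{\ \sim\ }\Z/p^n(r)',
\end{equation}
where the last arrow is the fundamental exact sequence \cite[A3.26]{Tsu}. By \eqref{deltaid}, the pair $(\delta,\delta)$ maps the middle complex to $P(\A_n)$ and sends $t^{\{r\}}$ to $1$. Its composite with $(p^r,1)$ is $\kappa$. So the two definitions agree.

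\subsection{A retraction for the Poincar\'e lemma}

Suppose that $Z$ has coordinates with $\varphi(x_j)=x_j^p$. Let $V\to U$ be the cover obtained by extracting all roots of the $x_j$, or all their $p$-power roots. Its group $\Gamma$ is $\widehat\Z^e$ or $\Z_p^e$, and $\gamma_j[x_j^\flat]=[\varepsilon][x_j^\flat]$. Put $E=\E_n(V)$ and $E_0=\A_{\cris,n}(V)$. Let $\ev:E\to E_0$ be the constant term in \eqref{PDpoly}. It sends $x_j$ to $[x_j^\flat]$. The formulas \eqref{beta} define operators on $\DC_n$ and on $E$ that satisfy \eqref{betaid}.

\begin{Lem}\label{retraction}
The map $\rho$ is the composite
\[
\Kos(\partial;\DC_n)\xrightarrow{\ev\circ\beta}\Kos(\Gamma,E_0)\xrightarrow{\edge}R\Gamma(U,\A_{\cris,n}).
\]
This identification respects the filtrations and Frobenius. It is functorial in $n$, and for maps of embeddings that enlarge the family of coordinates.
\end{Lem}

\begin{proof}
By naturality of the edge map, $\rho$ is obtained by composing $\edge$ with the zigzag of inclusions
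\[
\Kos(\partial;\DC_n)\longrightarrow\Kos(\gamma-1,\partial;E)\xleftarrow{\ \sim\ }\Kos(\gamma-1;E_0).
\]
We construct a left inverse of the second arrow. In the middle complex, write $\eta_j$ and $\omega_j$ for the generators attached to $\gamma_j-1$ and to $\partial_j$.

On $E$, the operator $T_j$ is the $E_0$-linear substitution $v_j\mapsto[\varepsilon]v_j$. The operator $\gamma_j$ acts on $E_0$ and substitutes $v_j\mapsto[\varepsilon]^{-1}v_j$. So $\sigma_j=T_j\gamma_j$ acts only on the coefficients in \eqref{PDpoly}, and $\ev\circ\sigma_j=\gamma_j\circ\ev$. By \eqref{betaid},
\[
\sigma_j-1=T_j\,(\gamma_j-1)+\beta_j\,\partial_j ,
\]
and all these operators commute. Hence the rule $\eta_j\mapsto T_j\eta_j$, $\omega_j\mapsto\beta_j\eta_j$ defines a map of complexes $\Kos(\gamma-1,\partial;E)\to\Kos(\sigma-1;E)$. Composing with $\ev$, we get
\[
\Kos(\gamma-1,\partial;E)\longrightarrow\Kos(\gamma-1;E_0),\qquad f\,\eta_I\wedge\omega_{I'}\longmapsto\ev(T_I\beta_{I'}f)\,\eta_I\wedge\eta_{I'} .
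\]
This map is the identity on $\Kos(\gamma-1;E_0)$, and it is $\ev\circ\beta$ on $\Kos(\partial;\DC_n)$.

We have $t^l/l!\in F^l$, and $\partial_j$ lowers the filtration by at most one. So $T_j$ preserves the filtration and $\beta_j$ raises it by one. The retraction is therefore filtered. It commutes with Frobenius by \eqref{betaid}. Its functoriality is clear from the formula.
\end{proof}

The retraction imitates the classical integration of differential forms over the cubes of a torus: formally, $\ev\circ\beta_j$ is $\int_1^{[\varepsilon]}(\cdot)\,dv_j/v_j$.

\section{Global result}

\begin{proof}[Proof of Theorem \ref{local}]
Apply Lemma \ref{retraction} to $Z=\Spf M_\cris$, with the coordinates $X_j$. Then $\DC_n=M_{\cris,n}$. By \'etaleness, $\ev$ restricts to the map $M_{\cris,n}\to\A_{\cris,n}(V)$ coming from \S\ref{ss:tower}. As $\kappa$ is functorial, the map \eqref{alpha} on $\Spf R$ is
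\begin{equation}\label{factor}
\Syn(R,r)_n\xrightarrow{\ \kappa\beta\ }\Pol(R,r)_n\xrightarrow{\ t^{\{r\}}\iota_n\ }R\Gamma(U,\Z/p^n(r)').
\end{equation}
The first arrow is a $p^N$-isomorphism in every degree, by Proposition \ref{crisinf}. The second is an isomorphism in degrees $\le r$, by Proposition \ref{psi}. Together with (E1), this proves the statement modulo $p^n$. A homotopy limit of complexes with no cohomology in degrees $\le r$ has the same property. So the statement over $\Z_p$ follows in the same way.

The last assertion is the $K(\pi,1)$ lemma (\cite[Th.~4.9]{Sch}, \cite[\S5.1.4]{CN}), whose proof we recall. The universal pro-finite Kummer \'etale cover of $U$ has group $G_R$, by Abhyankar's lemma \cite[\S4.2]{DLLZ}. It is log affinoid perfectoid, and its finite \'etale covers split. By (E2) and Lemma \ref{AS}, it has no higher cohomology with coefficients in $\F_p$, hence none with coefficients in $\Z/p^n$. One concludes by the Cartan--Leray spectral sequence.
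\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The map \eqref{alpha} is defined on all of $\overline\XF$, and local models form a basis of $\overline\XF_\et$. Apply Theorem \ref{local} and sheafify.
\end{proof}

\begin{Cor}\label{global}
For $k\le r$, the map $H^k_{\rm syn}(\overline\XF,r)_n\to H^k_\et(X_\tr,\Z/p^n(r)')$ is a $p^{2N(r+2)}$-isomorphism. In the limit it gives an isomorphism
\[
\alpha_r:H^k_{\rm syn}(\overline\XF,r)_\Q\xrightarrow{\ \sim\ }H^k_\et(X_\tr,\Q_p(r)).
\]
\end{Cor}

\begin{proof}
The cone of \eqref{alpha} lies in degrees $\ge-1$. By \eqref{factor}, its cohomology sheaves in degrees $\le r$ are killed by $p^{2N}$. Apply the hypercohomology spectral sequence. Then take the homotopy limit over $n$ and invert $p$.
\end{proof}

\section{Comparison of the period morphisms}

In this section $\XF$ is proper and $D=\emptyset$. Fix $k$, and choose $r\ge k$. Put
\[
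H_\et=H^k_\et(X,\Q_p)\otimes B_\cris,\qquad H_\cris=H^k_\cris(\overline\XF/A_\cris)[1/t],
\]
\[
H=H^k\big(\holim_nR\Gamma(X,\A_{\cris,n})\big)[1/t].
\]
We have the map $\rho:H_\cris\to H$ of \S\ref{ss:FM}. The inclusion of the constants induces a map $\tau:H_\et\to H$.

\subsection{The two definitions}

As in \cite{Gil}, each of $\widetilde\alpha^{\rm FM}$ and $\widetilde\alpha^{\rm CK}$ comes from a $B_\cris$-linear map $H_\et\to H_\cris$. One extends scalars to $B_{\rm st}$ and composes with the same Hyodo--Kato isomorphism \cite[(1.18.5)]{Bei}. Call these two maps $c^{\rm FM}$ and $c^{\rm CK}$.

Let $\can$ be the projection from syntomic to crystalline cohomology, and identify $\Q_p(r)$ with $\Q_pt^r\subset B_\cris$. By Corollary \ref{global}, there is a unique linear map $c^{\rm FM}$ with
\[
c^{\rm FM}(p^{-r}\alpha_r(x))=\can(x)\qquad\text{for }x\in H^k_{\rm syn}(\overline\XF,r)_\Q .
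\]
The factor $p^{-r}$ is Tsuji's normalization \cite[(3.1.12)]{Tsu}. It cancels the factor $p^r$ in \eqref{classical}.

For $c^{\rm CK}$, put $A\Omega=L\eta_\mu R\nu_*\A_{\inf}$. Let $b$ denote the canonical map $A\Omega\to R\nu_*\A_{\inf}$, and also the maps it induces after extension of scalars to $A_\cris$. We recall the following from \cite[Th.~2.3, \S5, \S9]{CK}.
\begin{enumerate}
\item[(C1)] The complex $R\Gamma(X,\Z_p)$ is perfect. The cone of $R\Gamma(X,\Z_p)\otimes^LA\to R\Gamma(X,\A_{\inf})$ has cohomology killed by $\mu$ (this is Scholze's primitive comparison theorem; see \cite[\S5]{BMS1}). The map $b$ becomes an isomorphism after inverting $\mu$.
\item[(C2)] There is an isomorphism $\gamma^{\rm CK}$ from crystalline cohomology over $A_\cris$ to $A\Omega\widehat\otimes^LA_\cris$. It is glued from embeddings of affines $\UF$ into products of a torus and of semistable charts, as the family of coordinates grows. For each embedding it is given by the formula $\ev\circ\beta$. This takes values in the $\eta_\mu$-subcomplexes of the Koszul complexes for the cover by $p$-power roots of the coordinates. (These subcomplexes are formed over rings with divided powers of bounded order, and one takes the completed colimit.) They are identified with the sections of $A\Omega\widehat\otimes^LA_\cris$ by means of $L\eta_\mu(\edge)$.
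\end{enumerate}
The isomorphism $c^{\rm CK}$ is the identification given by (C1), followed by the inverse of $\gamma^{\rm CK}$. In particular,
\begin{equation}\label{CK}
b\circ\gamma^{\rm CK}\circ c^{\rm CK}=\tau .
\end{equation}

\subsection{Comparison of $\widetilde\alpha^{\rm FM}$ and $\widetilde\alpha^{\rm CK}$}

\begin{proof}[Proof of Theorem \ref{equal}]
We first show that $\tau$ is bijective. The $A$-module $A_\cris/p$ is a direct sum of copies of $A/(p,\xi^p)$. So $A_{\cris,n}$ has Tor-dimension at most $2$ over $A$. Since cohomology on $X$ commutes with direct sums, it also follows that
\[
R\Gamma(X,\A_{\inf})\otimes_A^LA_{\cris,n}\simeq R\Gamma(X,\A_{\cris,n}).
\]
By (C1), the cone of $R\Gamma(X,\Z_p)\otimes^LA_{\cris,n}\to R\Gamma(X,\A_{\cris,n})$ then has cohomology killed by $\mu^3$, for every $n$. Taking the homotopy limit and inverting $t$ shows that $\tau$ is bijective.

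In the description (C2), composing with $b$ amounts to forgetting $\eta_\mu$ and applying the edge map. So $b\circ\gamma^{\rm CK}$ is glued from the maps $\edge\circ\ev\circ\beta$. Lemma \ref{retraction} identifies these with $\rho$, functorially in the gluing data. Hence $b\circ\gamma^{\rm CK}=\rho$, and \eqref{CK} becomes
\[
\rho\circ c^{\rm CK}=\tau .
\]
In particular $\rho$ is bijective.

Finally, project \eqref{classical} to $\A_{\cris,n}$ through the first terms of the complexes. This gives $p^r\rho\circ\can=\tau\circ\alpha_r$, which means that $\rho\circ c^{\rm FM}=\tau$. Therefore $c^{\rm FM}=\rho^{-1}\tau=c^{\rm CK}$.
\end{proof}

\end{document}
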